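\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\mathbf w}

\title[Conical singularities with multiplicity and forcing]{Uniqueness of conical singularities\\ with higher multiplicity and with Dini forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

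\begin{document}

\begin{abstract}
Chodosh--Schulze and Lee--Zhao proved that embedded, multiplicity one, asymptotically conical tangent flows of Euclidean mean curvature flow are unique. We extend this in two ways, in all dimensions and codimensions. At Type I singularities we remove both the multiplicity one and the embeddedness assumptions. We also allow integral Brakke flows with forcing, in particular flows in Riemannian manifolds, under a Dini condition that is optimal. The proofs rest on a \L ojasiewicz--Simon inequality for varifolds that need not be graphs.
\end{abstract}

\maketitle

\section{\bf Introduction}

Submanifolds $M^n_t\subset\R^N$ move by mean curvature flow (MCF) if their normal velocity is the mean curvature vector $H$. By Huisken's monotonicity formula \cite{H}, parabolic blowups at a singular point subconverge to \emph{tangent flows} $\sqrt{-t}\,\Sigma$, where $\Sigma$ is a possibly singular \emph{self-shrinker}: $H+x^\perp/2=0$. The uniqueness problem asks whether $\Sigma$ is independent of the subsequence.

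For multiplicity one tangent flows, uniqueness is due to Schulze \cite{Sch} for closed shrinkers and to Colding--Minicozzi \cite{CM} for round cylinders; see also Zhu \cite{Z}. Hirsch--Zhu \cite{HZ} extended these two cases to flows with forcing. Chodosh--Schulze \cite{CS} treated asymptotically conical hypersurfaces, and Lee--Zhao \cite{LZ} extended their theorem to all codimensions. Recent preprints cover the first singular time of closed embedded surfaces in $\R^3$ \cite{OAI} and certain static minimal cones \cite{FH}. All these tangent flows have multiplicity one. For immersed flows, or in higher codimension, multiple covers occur even at Type I singularities, and shrinkers may intersect themselves (see for instance \cite{DK}).

We therefore use the following definition. Put $\pair x=(1+|x|^2)^{1/2}$. An \emph{asymptotically conical self-shrinker} is a smooth, properly immersed, possibly disconnected self-shrinker $\Sigma^n\to\R^N$, $N>n$, without boundary, with Euclidean volume growth and
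\begin{equation}\label{AC}
|\nabla^iA|\le C_i\pair x^{-1-i}\qquad\text{for all }i\ge0.
\end{equation}
Its area measure, counted with multiplicity, is $\mu_\Sigma$. Sheets may cross, touch or coincide, also at infinity. We call $\Sigma$ \emph{regular} if it is embedded and, as $r\to\infty$, $r^{-1}\Sigma$ converges smoothly and with multiplicity one in $\R^N\setminus\{0\}$ to the cone over a closed embedded, possibly empty, submanifold of the sphere. The shrinkers in \cite{CS,LZ} are regular.

An \emph{integral Brakke flow with forcing $\w$} in $B_1\times(-1,0)$ (cf.\ \cite{B,KT}) is a family of Radon measures $\mu_t$ with the following properties. For almost every $t$, $\mu_t$ is an integral $n$-varifold with generalized mean curvature $H$. We have $H,\w\in L^2_{loc}(d\mu_tdt)$. Finally,
\begin{equation}\label{Brakke}
\int\varphi\,d\mu_t\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\big(\partial_t\varphi+\pair{\nabla\varphi-\varphi H,H+\w^\perp}\big)\,d\mu_t\,dt
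\end{equation}
for all $t_1<t_2$ and all $C^1$ functions $\varphi\ge0$ with compact support in space. We assume throughout that
\begin{equation}\label{hyp}
\mu_t(B_r)\le\Lambda r^n\quad(\sqrt{-t}\le r\le1),\qquad
\int_{-r^2}^{-r^2/4}\!\!\int|\w|^2\frac{e^{|x|^2/4t}}{(-4\pi t)^{n/2}}\,d\mu_t\,dt\le\omega(r)^2\quad(0<r<1)
\end{equation}
for a constant $\Lambda$ and a nondecreasing function $\omega\ge0$. For example, the second bound holds up to a constant if $|\w|\le\omega(\sqrt{-t})/\sqrt{-t}$. The rescaled flow is
$$\bar\mu_\tau(E)=(-t)^{-n/2}\mu_t(\sqrt{-t}\,E),\qquad t=-e^{-\tau}.$$

\begin{Thm}[Uniqueness of asymptotically conical tangent flows]\label{main}
Suppose that $\int_0^{1/2}\omega(r)\,dr/r<\infty$, and that one tangent flow of $(\mu_t)$ at $(0,0)$ is generated by an asymptotically conical self-shrinker $\Sigma$. Assume one of the following.
\begin{enumerate}
\item[(i)] $\Sigma$ is regular.
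\item[(ii)] For some $K$ and almost every $t$ near $0$, the restriction of $\mu_t$ to the ball $\{|x|^2<18|t|\log\log(1/|t|)\}$ is the area measure of a smooth proper immersion into this ball with $|A|\le K/\sqrt{|t|}$.
\end{enumerate}
Then $\bar\mu_\tau\to\mu_\Sigma$ as $\tau\to\infty$, so the tangent flow at $(0,0)$ is unique.

Conversely, let $\omega$ be nondecreasing with $\int_0^{1/2}\omega(r)\,dr/r=\infty$, and let $\Sigma$ be any noncompact asymptotically conical self-shrinker. Then there is a smooth forced flow satisfying \eqref{hyp} and (ii) whose tangent flows at $(0,0)$ include $\Sigma$ and are not unique.
\end{Thm}

The theorem of \cite{LZ} is case (i) for smooth flows with $\w=0$. Case (ii) restricts neither the multiplicity nor the self-intersections of $\Sigma$ and of its asymptotic cone.

After an isometric embedding, a flow in a Riemannian manifold is a Euclidean flow with locally bounded forcing. Then \eqref{hyp} holds locally with $\omega(r)=Cr$, the area bound coming from the monotonicity formula. This gives the following.

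\begin{Cor}
In any Riemannian manifold, a tangent flow of an integral Brakke flow generated by a regular asymptotically conical self-shrinker is unique. At a Type I singularity of a properly immersed MCF, every asymptotically conical tangent flow is unique, whatever its multiplicity.
\end{Cor}

We do not prove uniqueness for higher multiplicity without a curvature bound, nor for smooth shrinkers with arbitrary ends.

Since Simon's work \cite{S83}, results of this kind have usually been derived from \L ojasiewicz inequalities. Ours concerns a single time slice. With $\rho=(4\pi)^{-n/2}e^{-|x|^2/4}$ and $\phi=H+x^\perp/2$, set
$$F(\mu)=\int\rho\,d\mu,\qquad\delta(\mu)^2=\int|\phi|^2\rho\,d\mu.$$

\begin{Thm}[\L ojasiewicz--Simon inequality for varifolds]\label{LS}
Let $\Sigma$ be an asymptotically conical self-shrinker and let $\Lambda,K>0$. There are $\theta\in(0,1)$, $C<\infty$ and a neighborhood $\cU$ of $\mu_\Sigma$ in the weak topology of Radon measures with the following property. Let $\mu\in\cU$ be an integral $n$-varifold in a ball $B_D$, with generalized mean curvature in $L^2_{loc}$ and with $\mu(B_r)\le\Lambda r^n$ for $r\ge1$. Suppose that
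\begin{enumerate}
\item[(i)] $\Sigma$ is regular, or
\item[(ii)] $\mu$ is the area measure of a smooth proper immersion into $B_D$ with $|A|\le K$.
\end{enumerate}
Then
$$|F(\mu)-F(\Sigma)|\le C\big(\delta(\mu)+e^{-D^2/9}\big)^{1+\theta}.$$
\end{Thm}

The inequalities in \cite{CS,LZ} require conical curvature decay out to a radius of order $|\log\delta|^{1/2}$. That decay is obtained along the flow from pseudolocality or from White's regularity theorem. These tools are not available for several coinciding sheets, or for forcing as rough as \eqref{hyp}.

Instead, we compare $\mu$ with a member $S$ of a finite-dimensional family of approximate shrinkers, using three vector fields in the first variation formula. Two of them give a Caccioppoli inequality, as in \cite{A}, and Ecker's inequality \cite{E}. Together they show that the distance from $\mu$ to $S$ is controlled by its part in a fixed ball. The third does the same for $F(\mu)-F(S)$. As a result, case (i) needs no information about the shape of $\mu$ far away.

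Several ingredients are borrowed. The linear estimate on the ends follows \cite{CS,LZ}. Compactly supported constraints on the Jacobi fields are used in \cite{OAI,FH}, and \cite{FH} also blows up the distance to a fitted family. In case (ii) we use a static form of the extension and improvement scheme of \cite{CIM,CM}. For gradient flows with decaying forcing, compare \cite{HT}.

Section \ref{sec2} constructs the approximate shrinkers and the vector fields. Section \ref{sec3} contains the comparison estimate. Theorem \ref{LS} is proved in Section \ref{sec4} and Theorem \ref{main} in Section \ref{sec5}.

\section{\bf Geometric and analytic preliminaries}\label{sec2}

\subsection{Varifolds}
We identify a rectifiable varifold with its weight $\mu$, and write $P$ for the projection onto its tangent plane. All varifolds below have generalized mean curvature in $L^2_{loc}$. For compactly supported $C^1$ vector fields $X$,
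\begin{equation}\label{FV}
\int\Div_PX\,\rho\,d\mu=-\int\pair{\phi,X}\rho\,d\mu,\qquad\Div_PX:=\tr(P\,DX)-\tfrac12\pair{x,X}.
\end{equation}
Let $z\ge0$ be Lipschitz and compactly supported, with $z^2\in C^1$. Taking $X=z^2x$ and using Cauchy's inequality gives Ecker's inequality
\begin{equation}\label{Ecker}
\int|x|^2z^2\rho\,d\mu\le C(n)\int\big(z^2+|P\nabla z|^2+z^2|\phi|^2\big)\rho\,d\mu.
\end{equation}

Put $\delta_1(\mu)=\int|P\phi|\rho\,d\mu$. It vanishes for integral varifolds by Brakke's perpendicularity theorem \cite[5.8]{B}. If $\mu$ is integral and $0\le\zeta\le1$ is a cutoff function, then $\zeta^2\mu$ has mean curvature $H+2P\nabla\zeta/\zeta$. Hence
\begin{equation}\label{cut}
\delta(\zeta^2\mu)^2\le\int\big(2\zeta^2|\phi|^2+8|\nabla\zeta|^2\big)\rho\,d\mu,\qquad\delta_1(\zeta^2\mu)\le2\int|\nabla\zeta|\rho\,d\mu.
\end{equation}

We use the multiplicity one case of the Lipschitz approximation theorem, in the form of \cite[Lemma 3.18]{M}; see also \cite[5.4]{B}.

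\begin{Lem}\label{Lip}
There are $\kappa,C>0$, depending only on $n$ and $N$, with the following property. Let $\mu$ be an integral varifold in $B_{4r}$, let $P_*$ be an $n$-plane, and let $Q=\{|P_*x|\le r,\ |P_*^\perp x|\le r\}$. With $\alpha_n$ the volume of the unit $n$-ball, suppose that
$$\mu(B_{4r})\le2\alpha_n(4r)^n,\quad|\mu(Q)-\alpha_nr^n|\le\tfrac12\alpha_nr^n,\quad\mu(\{|P_*^\perp x|\ge r/2\})\le\tfrac12\alpha_nr^n.$$
Let $\mathcal B$ be the set of $y\in Q$ for which some closed ball $B$ of radius less than $2r$ about $y$ satisfies
$$\int_B|H|\,d\mu>\kappa\,\mu(B)^{1-1/n}\quad\text{or}\quad\int_B|P-P_*|\,d\mu>\kappa\,\mu(B).$$
Then there is a $1$-Lipschitz graph $\Gamma$ over the base of $Q$ such that $\mu\llcorner Q-\cH^n\llcorner\Gamma$ has total variation at most $C\mu(\mathcal B)$.
\end{Lem}

\subsection{A family of approximate shrinkers}
Fix an asymptotically conical self-shrinker $\Sigma$. Let $L^2_W$ and $H^1_W$ be the spaces of normal fields with weight $\rho$, and let $(\cdot,\cdot)$ be the inner product of $L^2_W$. The stability operator is
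$$L=\Delta^\perp-\tfrac12\nabla^\perp_{x^T}+\tfrac12+\sum_{i,j}\pair{\cdot,A_{ij}}A_{ij}.$$
By \eqref{Ecker} on $\Sigma$, the inclusion $H^1_W\subset L^2_W$ is compact, so the Fredholm alternative holds for $L$. Choose a basis $J_1,\dots,J_m$ of $\ker L$, and smooth compactly supported normal fields $\psi_i$ with $(\psi_i,J_l)=\delta_{il}$.

Fix $\alpha\in(0,1)$ and a small $c>0$. For $p\in\Sigma$, rescale the intrinsic ball of radius $c\pair p$ about $p$ to unit size, take the $C^{k,\alpha}$ norm there, and multiply by $\pair p^{-\beta}$. The supremum over $p$ defines the space $C^{k,\alpha}_\beta$. Weights add under products and drop by one under differentiation. Let $\cX=C^{4,\alpha}_1$ and $\cY=C^{2,\alpha}_{-1}$ be these spaces of normal fields.

\begin{Lem}\label{linear}
If $g\in\cY$ and $U\in H^1_W$ solves $LU=-g$, then $\|U\|_{\cX}\le C(\|g\|_{\cY}+\|U\|_{L^2_W})$.
\end{Lem}

\begin{proof}
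Normalize so that $\|g\|_{\cY}+\|U\|_{L^2_W}=1$. Interior estimates control $U$ on compact sets. Consider the scalar operator $L'=\Delta-\frac12\nabla_{x^T}+\frac12+|A|^2$. Kato's inequality gives $L'|U|\ge-1$ weakly. Since $(\Delta-\frac12\nabla_{x^T})|x|^2=2n-|x|^2$, we have
$$L'(|x|-1)=-\tfrac12+O(|x|^{-1}).$$
For large $R$, choose $C\ge4$ with $|U|\le C(R-1)$ on $\{|x|=R\}$. Let $z=(|U|-C(|x|-1))_+$ on $\{|x|\ge R\}$ and $z=0$ elsewhere. Testing with $z$ gives $\int|\nabla z|^2\rho\le\int z^2\rho$. By \eqref{Ecker}, $z=0$ if $R$ is large. Thus $|U|\le C\pair x$.

On the MCF $\sqrt{-t}\,\Sigma$, the field $\hat U(y,t)=\sqrt{-t}\,U(y/\sqrt{-t})$ satisfies
$$\nabla_t^\perp\hat U-\Delta^\perp\hat U-\sum_{i,j}\pair{\hat U,A_{ij}}A_{ij}=(-t)^{-1/2}g(y/\sqrt{-t}).$$
Let $|p|$ be large and $t_0=-|p|^{-2}$. By \eqref{AC}, the sheet of this flow through $(p/|p|,t_0)$ is a graph over a backward parabolic cylinder of fixed size, with all derivatives bounded independently of $p$. There $\hat U$ is bounded, and the right side is bounded in $C^{2,\alpha}$ in space, uniformly in time.

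The principal part of the system is scalar. So $L^q$ estimates bound $\hat U$ in $C^{1,\alpha}$ in space. Brandt's interior Schauder estimate \cite{Br} gains two spatial derivatives and uses only spatial H\"older norms. Applied to the components of $\hat U$ and their derivatives, it bounds $\hat U(\cdot,t_0)$ in $C^{4,\alpha}$ near $p/|p|$. Scaling back proves the lemma.
\end{proof}

For a normal vector $v$, let $A_v=\pair{A,v}$, viewed as an endomorphism of the tangent space.

\begin{Pro}\label{family}
For $a$ near $0\in\R^m$ there are $U_a\in\cX$ and $\lambda(a)\in\R^m$, analytic in $a$ and zero at $a=0$, with $\partial_{a_i}U_a|_{a=0}=J_i$. The normal graph $S_a$ of $U_a$ has the following properties, with positive constants $C,R_0,\theta_0,\sigma$ independent of $a$.
\begin{enumerate}
\item $|A|+|\nabla A|\le C$, and $S_a$ has area at most $Cr^n$ in $B_r$ for $r\ge1$.
\item $\phi_{S_a}$ is the part of $\sum\lambda_i(a)\psi_i$ normal to $S_a$. In particular it vanishes outside $B_{R_0}$.
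\item $|F(S_a)-F(\Sigma)|\le C|\lambda(a)|^{1+\theta_0}$, where $\theta_0<1$.
\item The map $(p,v)\mapsto p+v$ is a local diffeomorphism on $\cT_a=\{(p,v)\in NS_a:|v|<4\sigma\}$. It is injective if $\Sigma$ is regular.
\end{enumerate}
\end{Pro}

\begin{proof}
For small $U\in\cX$, the projection onto $N\Sigma$ along the tangent space of the graph of $U$ is
$$\Pi_Uy=y^\perp-\nabla^\perp_{(I-A_U)^{-1}y^T}U.$$
Let $g_U$ be the metric of the graph, and let $\mathcal M(U)$ be the image of its field $\phi$ under $\Pi_U$. Then
$$\mathcal M(U)=\tfrac12\big(U-\nabla^\perp_{x^T}U\big)+\Big[\Pi_U\big(g_U^{ij}\nabla_i\nabla_j(x+U)\big)+\tfrac12x^\perp-\tfrac12\nabla^\perp_{(I-A_U)^{-1}A_Ux^T}U\Big].$$
Differentiating the shrinker equation gives
\begin{equation}\label{gradH}
A(x^T,\cdot)=2\nabla^\perp H,
\end{equation}
so $A_Ux^T$ has weight $-1$. The bracket is built from bounded multilinear maps and from inverses of tensors of weight $0$. It is therefore analytic from a neighborhood of $0$ in $\cX$ to $\cY$. Hence $\mathcal M(U)=LU+\mathcal Q(U)$, where $\mathcal Q$ is analytic with values in $\cY$ and vanishes to second order at $0$.

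For $g\in\cY$, let $\mathcal Gg\in H^1_W$ be the solution of
$$L\mathcal Gg=-g+\sum_i(g,J_i)\psi_i,\qquad(\mathcal Gg,\psi_i)=0\ \text{ for all }i.$$
By Lemma \ref{linear}, $\mathcal G\colon\cY\to\cX$ is bounded and $J_i\in\cX$. The analytic implicit function theorem solves $U_a=\sum a_iJ_i+\mathcal G\mathcal Q(U_a)$. Then $\mathcal M(U_a)=\sum\lambda_i\psi_i$ with $\lambda_i=(\mathcal Q(U_a),J_i)$, which is (2). Properties (1) and (4) hold because $U_a$ is small in the scale invariant norm of $\cX$.

Finally, $f(a)=F(S_a)$ satisfies $\partial_if=-\int_{S_a}\pair{\phi_{S_a},\partial_{a_i}U_a}\rho$. The integrand is analytic in $a$ and is supported in a fixed compact subset of $\Sigma$. So $f$ is analytic and $|\nabla f|\le C|\lambda|$. \L ojasiewicz's inequality $|f-f(0)|\le C|\nabla f|^{1+\theta_0}$ \cite{L} gives (3).
\end{proof}

\subsection{Vector fields near the approximate shrinkers}
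Let $S=S_a$ and $S^R=\{p\in S:|p|<R\}$. Since $p^\perp=2\phi_S-2H$ is bounded, we may enlarge $R_0$ so that $|\nabla|p||\ge\frac12$ on $S\setminus S^{R_0}$. We may also decrease $\sigma$.

Give $\cT_a$ the flat metric pulled back from $\R^N$. For a point $x=p+v$ of $\cT_a$ write $\pi(x)=p$ and $d=|v|$, and let $P_0$ be the projection onto $T_pS$. The \emph{tilt} $\ft\ge0$ of an $n$-plane $P$ at $x$ is defined by $\ft^2=n-\tr(PP_0)$. With respect to $T_pS\oplus N_pS$, the diagonal blocks of $P-P_0$ are $O(\ft^2)$ and the off-diagonal blocks are $O(\ft)$.

Let $\eta=\eta(d)$ be a cutoff equal to $1$ for $d\le2\sigma$ and to $0$ for $d\ge3\sigma$. Let $h=h(d)$ be a smooth nondecreasing function of $d$, equal to $d$ for $d\le\sigma$ and constant for $d\ge2\sigma$. Then
\begin{equation}\label{gradh}
|P\nabla h|^2\le C\eta\ft^2.
\end{equation}
If $\Sigma$ is regular, then $\cT_a\subset\R^N$, and we extend $\eta$ and $h$ to $\R^N$ by constants.

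\begin{Lem}\label{fields}
There are a function $\chi$ on $S$ vanishing outside $S^{R_0+1}$, with $\int_S\chi\rho=F(S)$, and a $C^1$ vector field $Z$ on $\cT_a$ with $Z(x)\in T_{\pi(x)}S$, such that $|\chi|+|Z|\le C$ and, for every $n$-plane $P$,
\begin{align}
\Div_P(\eta v)&\ge\tfrac12\eta\ft^2-Ch^2-C|\lambda(a)|^2,\label{field1}\\
|\Div_P(\eta Z)-1+\eta\,\chi\circ\pi|&\le C(\eta\ft^2+h^2).\label{field2}
\end{align}
If $\Sigma$ is regular, these inequalities hold on all of $\R^N$.
\end{Lem}

\begin{proof}
We have $D\pi=(I-A_v)^{-1}P_0$, $Dv=I-D\pi$ and $\pair{x,v}=\pair{p,v}+d^2$. Hence
$$\Div_Pv=\ft^2-\pair{\phi_S,v}+O(d\,\ft^2+d^2).$$
Since $\sigma$ is small and $h\ge\sigma$ wherever $\eta\ne1$, this gives \eqref{field1}.

We next solve $\Div_SY=1$ on the ends. Let $\Phi_s$ be the flow of $p^T$ on $S$ and let $b=\frac12|p|^2-n$. On $S\setminus S^{R_0}$ the shrinker equation gives $\Div_S(gp^T)=\nabla_{p^T}g-bg$ for any function $g$. This equals $1$ for
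$$g(p)=-\int_0^\infty\exp\Big(-\int_0^sb(\Phi_{s'}p)\,ds'\Big)\,ds.$$
We have $|p|\le|\Phi_sp|\le e^s|p|$. Also $|D\Phi_s|\le e^{Cs}$, because $\nabla p^T=I+A_{p^\perp}$ is bounded. For large $R_0$ it follows that $|g|\le C|p|^{-2}$ and $|\nabla g|\le C|p|^{-3}$. Cut off $gp^T$ between the radii $R_0$ and $R_0+1$ to obtain a field $Y$ that vanishes on $S^{R_0}$ and has $|Y|+|\nabla Y|\le C$. Put $\chi=1-\Div_SY$. The divergence theorem gives $\int_S\chi\rho=F(S)$.

Define $Z(p+v)=(I-A_v)Y(p)$. For normal $\nu$, tangent $e$, and $e'=(I-A_v)^{-1}e$,
$$DZ(\nu)=-A_\nu Y,\qquad DZ(e)=(I-A_v)\nabla_{e'}Y-(\nabla_{e'}A)_vY+A(e',Z).$$
The normal block of $DZ$ is zero, and the off-diagonal blocks of its symmetric part are $O(d)$. By the Codazzi equation, its tangential block has trace $\operatorname{div}_SY-\pair{\nabla^\perp_YH,v}+O(d^2)$. Moreover $\pair{x,Z}=\pair{p,Y}-\pair{A(p^T,Y),v}$. On the support of $Y$ the identity \eqref{gradH} holds, so the terms of $\Div_PZ$ that are linear in $v$ cancel. Thus $\Div_PZ=\Div_SY+O(\ft^2+d^2)$, and \eqref{field2} follows.
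\end{proof}

\section{\bf Estimates in weighted spaces}\label{sec3}

We first explain how to choose $a$. On $\cT_0$ define $\Psi_i(p+v)=\eta\pair{\psi_i(p),v}$, and for a measure $\nu$ on $\cT_0$ put $q_i(\nu)=\int\Psi_i\rho\,d\nu$. On bounded regions, small graphs over $\Sigma$ or $S_a$ are regarded, sheet by sheet, as subsets of $\cT_0$. The derivative of $a\mapsto q(S_a)$ at $0$ is the identity. So whenever $q(\nu_j)\to0$, there are $a_j\to0$ such that, for large $j$,
\begin{equation}\label{fit}
q(S_{a_j})=q(\nu_j).
\end{equation}
Write $S_j=S_{a_j}$ and $\lambda_j=\lambda(a_j)$. From now on $\pi,\eta,h,\ft$ refer to $S_j$.

\begin{Pro}\label{compare}
Let $\nu_j$ be compactly supported rectifiable varifolds with $F(\nu_j)\le C$ and $\delta(\nu_j)\to0$, and let $a_j\to0$ satisfy \eqref{fit}. Assume one of the following.
\begin{enumerate}
\item[(A)] $\Sigma$ is regular, $\nu_j\to\mu_\Sigma$ in $\R^N$, and in each fixed ball $\nu_j$ is integral for large $j$.
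\item[(B)] $\nu_j$ is $\zeta_j^2$ times the area measure of the graph in $\cT_{a_j}$ of a smooth normal field $V_j$, defined near the support of a cutoff $\zeta_j$, with $|V_j|\le\sigma$. On each bounded set, $\zeta_j=1$ for large $j$ and $V_j\to0$ in $C^1$.
\end{enumerate}
Then there is $C$ such that, for large $j$,
\begin{gather}
E_j:=\int\big(\eta\ft^2+\pair x^2h^2\big)\rho\,d\nu_j\le C\delta(\nu_j)^2,\label{Ej}\\
|F(\nu_j)-F(\Sigma)|\le C\delta(\nu_j)^{1+\theta_0}+C\delta_1(\nu_j).\label{Fj}
\end{gather}
\end{Pro}

\begin{proof}
Set $\eps_j^2=E_j+|\lambda_j|^2+\delta(\nu_j)^2$.

\emph{Step 1: reduction to a fixed ball.} By \eqref{FV} and \eqref{field1},
$$\int\eta\ft^2\rho\,d\nu_j\le C\int h^2\rho\,d\nu_j+C|\lambda_j|^2+C\delta(\nu_j)^2.$$
Apply \eqref{Ecker} to the bounded function $z=h$ and use \eqref{gradh}. This shows that $E_j$ obeys the same bound. For a large fixed $R_1$, the integral of $h^2$ outside $B_{R_1}$ can be absorbed, so
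\begin{equation}\label{core}
E_j\le C\int_{B_{R_1}}h^2\,d\nu_j+C|\lambda_j|^2+C\delta(\nu_j)^2.
\end{equation}
In particular $\eps_j\to0$.

\emph{Step 2: approximation by graphs.} Fix $R$. We claim that for large $j$ there are uniformly Lipschitz normal fields $V_j$ on $S_j^R$, tending uniformly to zero, whose graphs $\Gamma_j$ satisfy
\begin{equation}\label{approx}
\big|\nu_j-\cH^n\llcorner\Gamma_j\big|\big(\pi^{-1}(S_j^R)\big)\le C_R\eps_j^2,\qquad\|V_j\|_{H^1(S_j^R)}\le C_R\eps_j.
\end{equation}
We also claim that, for each $s>0$ and large $j$,
\begin{equation}\label{stray}
\nu_j(B_R\cap\{h\ge s\})\le C_R\,\delta(\nu_j)^2.
\end{equation}
In case (B) both claims are immediate, so assume (A).

Cover $\Sigma\cap\overline B_{R+1}$ by finitely many balls $B_{r/4}(p)$ with $p\in\Sigma$. If $r$ is small and $j$ is large, Lemma \ref{Lip} applies about each $p$ with $P_*=T_p\Sigma$. On the balls $B$ in that lemma we have
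$$\nu_j(B)^{1/n}\le Cr,\qquad|H|\le|\phi|+R+2,\qquad|P-P_*|\le C\ft+\kappa/2.$$
Hence, for small $r$, every point of $\mathcal B$ is the center of a ball with $\int_B(|\phi|^2+\ft^2)\,d\nu_j\ge c\,\nu_j(B)$. Besicovitch's covering theorem gives $\nu_j(\mathcal B)\le C_R\eps_j^2$.

The resulting Lipschitz graphs converge uniformly to $\Sigma$, so they are Lipschitz normal graphs over $S_j\cap B_{r/2}(p)$. On overlaps they agree outside a set of measure $C_R\eps_j^2$, because each is that close to $\nu_j$. Patch them with a partition of unity to obtain $V_j$. Over $S_j\cap B_{r/2}(p)$, the part of $\nu_j$ outside the cylinder about $p$ lies in $\{h\ge c\}$, so its mass is at most $C_RE_j$. This proves the first inequality in \eqref{approx}. The second follows, since $|V_j|\le h$ and $|\nabla^\perp V_j|\le C\ft$ almost everywhere on the set where $\nu_j$ and $\Gamma_j$ coincide.

For \eqref{stray}, let $y\in B_R\cap\{h\ge s\}$ be a point of density at least one. For some small $s'>0$ independent of $y$, we have $\nu_j(B_{s'}(y))\to0$ uniformly in $y$. Suppose that $\int_B|\phi|\,d\nu_j\le\nu_j(B)$ for all balls $B\subset B_{s'}(y)$ centered at $y$. Then $\int_B|H|\,d\nu_j\le(R+2)\nu_j(B)$ for these balls, and the monotonicity formula \cite[5.1]{A} bounds $\nu_j(B_{s'}(y))$ from below. This is impossible for large $j$. So $y$ is the center of a ball with $\nu_j(B)\le\int_B|\phi|^2d\nu_j$, and Besicovitch's theorem gives \eqref{stray}.

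\emph{Step 3: $\eps_j\le C\delta(\nu_j)$.} The Gaussian area of the graph of $V$ over $S_j$ is $\int G_j(p,V,\nabla^\perp V)$. Here $G_j$ is smooth in its last two arguments and, on bounded sets and uniformly in $j$,
\begin{equation}\label{Taylor}
G_j=\rho(p)\big(1-\pair{\phi_{S_j},V}+O(|V|^2+|\nabla^\perp V|^2)\big).
\end{equation}
The Hessians of $G_j$ at $0$ converge locally uniformly to the one for $\Sigma$. The latter integrates to the second variation $-(V,L\xi)$.

Suppose that $\delta(\nu_j)/\eps_j\to0$ along a subsequence. Pass to a further subsequence along which $\lambda_j/\eps_j\to\bar\lambda$, and $V_j/\eps_j$ converges weakly in $H^1$ and strongly in $L^2$ for each integer $R$. The fields belonging to different $R$ agree off sets whose measure tends to zero. So the limits define one normal field $V$ on $\Sigma$. Discarding sets of vanishing measure does not change weak limits in $L^2$, so $\|V\|_{H^1_W}^2\le C\limsup E_j/\eps_j^2<\infty$.

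Let $\xi$ be a smooth compactly supported normal field on $\Sigma$, and let $\xi_j$ be its projection to $NS_j$. Use $X=\eta\,\xi_j\circ\pi$ in \eqref{FV}. By \eqref{approx},
$$\frac d{ds}\Big|_{s=0}\int G_j\big(p,V_j+s\xi_j,\nabla^\perp(V_j+s\xi_j)\big)=O\big(\delta(\nu_j)+\eps_j^2\big).$$
Expand in $V_j$, divide by $\eps_j$, and use Proposition \ref{family}(2). In the limit, $LV=-\sum\bar\lambda_i\psi_i$ weakly. Pairing with the $J_l$ gives $\bar\lambda=0$, so $V\in\ker L$. Similarly, \eqref{fit} gives
$$0=q_i(\nu_j)-q_i(S_j)=\int_{S_j}\pair{\nabla\Psi_i-\Psi_i\phi_{S_j},V_j}\rho+O(\eps_j^2).$$
Hence $(V,\psi_i)=0$ for all $i$, and so $V=0$.

For $R=R_1+1$ and every $s>0$, \eqref{approx} and \eqref{stray} now yield
$$\int_{B_{R_1}}h^2\,d\nu_j\le C\|V_j\|_{L^2(S_j^R)}^2+Cs^2\eps_j^2+C\delta(\nu_j)^2\le(Cs^2+o(1))\eps_j^2.$$
Together with \eqref{core} and $\bar\lambda=0$, this gives $\eps_j^2=o(\eps_j^2)$, a contradiction. This proves \eqref{Ej}, and also $|\lambda_j|\le C\delta(\nu_j)$.

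\emph{Step 4: the Gaussian area.} Since $Z$ is tangent to $S_j$, we have $|\pair{\phi,Z}|\le C|P\phi|+C|\phi|\ft$. Thus \eqref{FV} and \eqref{field2} give
$$\Big|F(\nu_j)-\int\eta\,(\chi\circ\pi)\rho\,d\nu_j\Big|\le C\eps_j^2+C\delta_1(\nu_j).$$
The function $\chi$ is supported in a fixed ball. By \eqref{approx}, \eqref{Taylor} and $|\phi_{S_j}|\le C\eps_j$, the integral on the left equals
$$\int_{S_j}\chi\rho+O(\eps_j^2)=F(S_j)+O(\eps_j^2).$$
Step 3 and Proposition \ref{family}(3) now give \eqref{Fj}.
\end{proof}

\section{\bf \L ojasiewicz--Simon inequalities}\label{sec4}

\begin{proof}[Proof of Theorem \ref{LS}]
Suppose that the theorem fails. Then there are admissible $\mu_j\to\mu_\Sigma$, in balls $B_{D_j}$, with
$$|F(\mu_j)-F(\Sigma)|>j\,\bar\delta_j^{\,1+1/j},\qquad\bar\delta_j:=\delta(\mu_j)+e^{-D_j^2/9}.$$
The left side is bounded, so $\bar\delta_j\to0$. To reach a contradiction, it suffices to find $\theta>0$ such that $|F(\mu_j)-F(\Sigma)|\le C\bar\delta_j^{\,1+\theta}$ along a subsequence.

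\emph{Case (i).} Let $\nu_j=\zeta_j^2\mu_j$, where $\zeta_j$ cuts off between the radii $D_j-2$ and $D_j-1$. By \eqref{cut} and the area bound,
$$\delta(\nu_j)\le C\bar\delta_j,\qquad\delta_1(\nu_j)+|F(\nu_j)-F(\mu_j)|\le C\bar\delta_j^2.$$
Choose $a_j$ by \eqref{fit} and apply Proposition \ref{compare}(A).

\emph{Case (ii).} Let $M_j$ be the immersions.

\emph{The limit immersion.} The $M_j$ have bounded curvature and locally bounded area, so they are covered by a locally bounded number of graphs of uniform size. By the compactness argument of \cite{La,Bre}, a subsequence converges locally in $C^1$, after reparametrization, to a proper immersion $\Sigma'$ with $\mu_{\Sigma'}=\mu_\Sigma$. Since $\delta(\mu_j)\to0$, each sheet of $\Sigma'$ is a weak self-shrinker, hence smooth. At almost every point, a sheet of $\Sigma'$ coincides with a sheet of $\Sigma$ on a set of density one, and so agrees with it to infinite order. Thus $\Sigma'$ satisfies \eqref{AC}, and we may replace $\Sigma$ by $\Sigma'$. On each bounded region, $M_j$ is then a $C^1$-small normal graph over $\Sigma$. Choose $a_j$ so that \eqref{fit} holds for this graph.

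A \emph{lift} over $S_j^R$ is a smooth map $\iota\colon S_j^R\to M_j$ such that $V(p)=x(\iota(p))-p$ is normal to $S_j$ and $\|V\|_{C^1}\le\sigma$. A lift is a local diffeomorphism. The set on which two lifts agree is open and closed, so for $R>R_0+1$ a lift is determined by its restriction to $S_j^{R_0+1}$. Distinct points in a fiber of $\iota$ have intrinsic distance at least $c>0$. Hence the fibers have at most $CR^n$ points.

Define $\bar R_j$ by $e^{-\bar R_j^2/8}=\bar\delta_j$. Then $\bar R_j\to\infty$ and $\bar R_j\le\sqrt{8/9}\,D_j$. By the convergence above there are $r_j\to\infty$, with $r_j\le\bar R_j-1$, and injective lifts $\iota_j$ over $S_j^{r_j}$ that cover $M_j\cap B_{r_j-1}$ and have $\|V_j\|_{C^1}\to0$. Let $R_j\ge r_j$ be the largest $R\le\bar R_j-1$ such that $\iota_j$ extends to $S_j^R$ with $\|V_j\|_{C^1}\le\sigma/2$.

\emph{Extension.} Both $M_j$ and $S_j$ have bounded curvature. So there is $\gamma\in(0,1)$, independent of $j$, such that the germ of $\iota_j$ at any point of $S_j^{R_j}$ extends to the intrinsic ball of radius $4\gamma$ with $\|V_j\|_{C^1}\le\sigma$. The gradient lines of $|p|$ foliate $S_j^{R_j+\gamma}\setminus S_j^{R_j}$ by arcs of length at most $2\gamma$. Continuing $\iota_j$ along them gives a lift over $S_j^{R_j+\gamma}$. The curvature bounds also give $|\nabla^2V_j|\le C$.

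\emph{Improvement.} Let $\zeta_j(|p|)$ cut off between $R_j+\gamma/2$ and $R_j+3\gamma/4$. Let $\nu_j$ be $\zeta_j^2$ times the area measure of the graph of $V_j$ in $\cT_{a_j}$. Because $p^\perp$ is bounded, $\rho(p+V_j)$ and $\rho(p)$ are comparable. By \eqref{cut}, the bound on the fibers, and $R_j+\gamma/2\le\bar R_j$,
\begin{equation}\label{err}
\delta(\nu_j)^2+\delta_1(\nu_j)\le CR_j^ne^{-(R_j+\gamma/2)^2/4}.
\end{equation}
Proposition \ref{compare}(B) applies, and \eqref{Ej} gives the unweighted estimate
$$\int_{S_j^{R_j+\gamma/4}}|V_j|^2\le CR_j^ne^{-\gamma R_j/8}\to0.$$
By interpolation, $\|V_j\|_{C^1}\to0$ on $S_j^{R_j+\gamma/8}$. The maximality of $R_j$ forces $R_j=\bar R_j-1$ for large $j$.

For fixed $c$ we have $\bar R_j^{\,c}e^{-(\bar R_j-c)^2/4}=\bar\delta_j^{\,2-o(1)}$. So \eqref{Fj} and \eqref{err} give
\begin{equation}\label{almost}
|F(\nu_j)-F(\Sigma)|\le\bar\delta_j^{\,1+\theta_0-o(1)}.
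\end{equation}

\emph{The remaining sheets.} Over $M_j\cap B_{\bar R_j-2}$ the local diffeomorphism $\iota_j$ is proper. Hence $\mathsf m_j(y)=\#\iota_j^{-1}(y)$ is locally constant there. It is at most $C\bar R_j^n$, and it equals $1$ in $B_{r_j-1}$. Let $\mu_j'$ be the varifold in $B_{\bar R_j-2}$ given by $M_j$ with weight $|\mathsf m_j-1|$. Apply \eqref{Ecker} to $\mu_j'$, with $z$ a cutoff equal to $1$ on $B_{\bar R_j-3}$. Since $|x|\ge r_j-1\to\infty$ on the support of $\mu_j'$, we obtain
$$\int z^2\rho\,d\mu_j'\le C\int\big(|\nabla z|^2+|\phi|^2\big)\rho\,d\mu_j'\le\bar\delta_j^{\,2-o(1)}.$$
The Gaussian areas of $\mu_j$ and $\nu_j$ outside $B_{\bar R_j-3}$ obey the same bound. Therefore $|F(\mu_j)-F(\nu_j)|\le\bar\delta_j^{\,2-o(1)}$. With \eqref{almost}, this gives the required inequality for $\theta=\theta_0/2$.
\end{proof}

\section{\bf Uniqueness of asymptotically conical tangent flows}\label{sec5}

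\begin{proof}[Proof of Theorem \ref{main}]
\emph{Almost monotonicity.} Let $\bar\w=\sqrt{-t}\,\w$ be the rescaled forcing. After rescaling, \eqref{Brakke} becomes
\begin{equation}\label{RB}
\int\varphi\rho\,d\bar\mu_\tau\Big|_{\tau_1}^{\tau_2}\le\int_{\tau_1}^{\tau_2}\!\!\int\big(\partial_\tau\varphi+\pair{\nabla\varphi-\varphi\phi,\phi+\bar\w^\perp}\big)\rho\,d\bar\mu_\tau\,d\tau.
\end{equation}
Here we used the first variation formula and the perpendicularity of $H$. Fix a cutoff $\zeta$ supported in $B_1$ and equal to $1$ on $B_{1/2}$, and let $\zeta_\tau(x)=\zeta(e^{-\tau/2}x)$. For large $\tau$ define
\begin{gather*}
\cF(\tau)=\int\zeta_\tau^2\rho\,d\bar\mu_\tau,\qquad\delta(\tau)^2=\int\zeta_\tau^2|\phi|^2\rho\,d\bar\mu_\tau,\\
g(\tau)^2=\int|\bar\w|^2\rho\,d\bar\mu_\tau+\tau^{-3},\qquad G(\tau)=\int_\tau^\infty g^2.
\end{gather*}
The function $\bar\omega(\tau)=\omega(e^{-\tau/2})+\tau^{-3/2}$ is nonincreasing and integrable at infinity. By \eqref{hyp}, $\int_\tau^{\tau+1}g^2\le\bar\omega(\tau)^2$.

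Take $\varphi=\zeta_\tau^2$ in \eqref{RB}. The cutoff errors are supported in $|x|\ge e^{\tau/2}/2$, so they are $O(\tau^{-3})$ by the area bound. Cauchy's inequality gives
$$\cF(\tau_2)-\cF(\tau_1)\le\int_{\tau_1}^{\tau_2}\big(-\tfrac12\delta^2+C_1g^2\big).$$
Thus $\cE=\cF+C_1G-F(\Sigma)$ is nonincreasing. By assumption $\bar\mu_\tau\to\mu_\Sigma$ along some sequence of times tending to infinity, and along it $\cF\to F(\Sigma)$. Hence
\begin{equation}\label{diss}
\cE(\tau)\searrow0,\qquad\int_\tau^\infty\delta^2\le2\cE(\tau).
\end{equation}

Let $\varphi\in C^1_c(\R^N)$ with $0\le\varphi\le1$. Apply \eqref{RB} to $\varphi$ and to $\zeta_\tau^2(1-\varphi)$, and use $\cF(\tau_1)-\cF(\tau_2)\le\cE(\tau_1)$. For large $\tau_1<\tau_2$ this gives
\begin{equation}\label{move}
\Big|\int\varphi\rho\,d\bar\mu_{\tau_2}-\int\varphi\rho\,d\bar\mu_{\tau_1}\Big|\le C_\varphi\Big(\int_{\tau_1}^{\tau_2}(\delta+g)+\cE(\tau_1)+G(\tau_1)\Big).
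\end{equation}

\emph{Finite length.} We may assume that the neighborhood $\cU$ of Theorem \ref{LS} is defined by finitely many such test functions $\varphi\rho$. Apply that theorem to the restriction of $\bar\mu_\tau$ to $B_D$, where $D^2=18\log\tau$. In case (ii) this is exactly the ball on which the curvature is bounded. Since $e^{-D^2/9}=\tau^{-2}\le2G(\tau)$, we obtain
\begin{equation}\label{flowLS}
\cE(\tau)\le C\delta(\tau)^{1+\theta}+CG(\tau)\qquad\text{for almost every large $\tau$ with }\bar\mu_\tau\in\cU.
\end{equation}

Given a large time $s_0$, set
$$s_k=s_0+2^k-1,\qquad y_k=\big(2^k\cE(s_k)\big)^{1/2},\qquad b_k=\big(2^kG(s_k)\big)^{1/2}.$$
By \eqref{diss} and the Cauchy--Schwarz inequality,
\begin{equation}\label{block}
\int_{s_k}^{s_{k+1}}(\delta+g)\le2y_k+b_k.
\end{equation}
Since $G(s_k)\le\sum_{i\ge k}2^i\bar\omega(s_i)^2$ and $\bar\omega$ is nonincreasing,
$$\sum_kb_k\le\sum_i\sum_{k\le i}2^{(k+i)/2}\bar\omega(s_i)\le C\sum_i2^i\bar\omega(s_i)\le C\int_{s_0-1}^\infty\bar\omega.$$

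Suppose that $\bar\mu_\tau\in\cU$ on $[s_0,s_l]$. For $k<l$ there is a time in $[s_k,s_{k+1}]$ at which \eqref{flowLS} holds and $\delta^2\le2^{1-k}\cE(s_k)$. The monotonicity of $\cE$ and Young's inequality give
$$y_{k+1}\le C2^{-k\theta/2}y_k^{(1+\theta)/2}+Cb_k\le\tfrac12y_k+C2^{-k\theta}+Cb_k.$$
Sum this over $k_0\le k<l$, and use $y_k\le2^{k/2}\cE(s_0)^{1/2}$ for $k\le k_0$. With \eqref{block} we conclude that
\begin{equation}\label{length}
\int_{s_0}^{s_{l+1}}(\delta+g)\le C\inf_{k_0\ge0}\Big(2^{k_0/2}\cE(s_0)^{1/2}+2^{-k_0\theta}\Big)+C\int_{s_0-1}^\infty\bar\omega.
\end{equation}
The right side does not depend on $l$, and it tends to zero as $s_0\to\infty$.

Now take $s_0$ far along the sequence on which $\bar\mu_\tau\to\mu_\Sigma$. By \eqref{move} and \eqref{length}, if $\bar\mu_\tau\in\cU$ on $[s_0,s_l]$, then $\bar\mu_\tau\in\cU$ on $[s_0,s_{l+1}]$. By induction the flow stays in $\cU$, and $\int_{s_0}^\infty(\delta+g)<\infty$. By \eqref{move}, $\bar\mu_\tau$ converges as $\tau\to\infty$, and the limit must be $\mu_\Sigma$.

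\emph{Sharpness.} Suppose that $\int_0^{1/2}\omega(r)\,dr/r=\infty$ and that $\Sigma$ is noncompact. Then $\Sigma$ meets every large sphere about the origin and has dimension less than $N$. So $\mu_\Sigma$ is not $SO(N)$-invariant. Choose a group $e^{sB}$ of rotations in a two-plane that does not preserve $\mu_\Sigma$.

Since $\int^\infty\omega(e^{-\tau/2})\,d\tau=\infty$, for any $c>0$ there is a smooth function $\beta(\tau)\to\infty$ with $0\le\beta'(\tau)\le c\,\omega(e^{-\tau/2})$. The immersions
$$M_t=\sqrt{-t}\,e^{\beta(\tau)B}\Sigma,\qquad t=-e^{-\tau},$$
move by MCF with forcing $\w=(-t)^{-1}\beta'(\tau)Bx$. They satisfy (ii) and the area bound. Since $\bar\w=\beta'Bx$, they also satisfy the second bound in \eqref{hyp} when $c$ is small. The group $e^{sB}$ is periodic, so every $e^{sB}\Sigma$ generates a tangent flow at $(0,0)$.
\end{proof}

\end{document}
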